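\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}

\title{A Linear Upper Bound for the Tur\'an-Goodness Threshold of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Tur\'an graph $T_r(n)$ contains the most copies of a
graph $H$ among all $K_{r+1}$-free graphs on $n$ vertices whenever
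\[
  r\;\ge\;500\,\Delta(H),
\]
where $\Delta(H)$ is the maximum degree of $H$.  This improves the bound
$r\ge300\,v(H)^9$ of Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek,
and is best possible up to the constant.  The result holds for every $n$,
so $H$ may be spanning, and it extends to forbidden graphs with a
color-critical edge when $n$ is large.  The proof enforces only a sparse
subset of the constraints on a copy of $H$, and bounds the resulting
relaxation by a partition certificate together with an exact form of
degree-stationarity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The generalized Tur\'an problem, studied systematically by Alon and
Shikhelman \cite{AlonShikhelman}, is to determine
\[
  \ex(n,H,F)\;=\;\max\{\cN(H,G): G\text{ is an $F$-free graph on $n$ vertices}\},
\]
where $\cN(H,G)$ counts the subgraphs of $G$ isomorphic to $H$.
For $F=K_{r+1}$, the natural candidate is the \emph{Tur\'an graph}
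$T_r(n)$, the complete $r$-partite graph whose part sizes differ by at
most one.  It is extremal when $H$ is an edge, by Tur\'an's theorem
\cite{Turan}, and when $H$ is a clique, by Zykov's theorem \cite{Zykov}.
A graph $H$ is called \emph{$K_{r+1}$-Tur\'an-good} if
$\ex(n,H,K_{r+1})=\cN(H,T_r(n))$ for all sufficiently large $n$.

Gy\H{o}ri, Pach and Simonovits \cite{GPS} began the search for such graphs
in 1991.  Flag algebras have settled several individual cases, including
the five-cycle for $r\ge3$ \cite{LidickyMurphy} and the path with three
edges \cite{MurphyNir}, and Gerbner \cite{GerbnerPaths} treated all paths.
Subgraphs whose size grows with $n$ have also been considered: Morrison,
Roberts and Scott \cite{MRS} showed that $T_r(n)$ maximizes the total
number of cycles when $n$ is large.  The survey of Gerbner and Palmer
\cite{Survey} describes many further results.

Gerbner and Palmer \cite{GerbnerPalmer} conjectured that every graph $H$
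is $K_{r+1}$-Tur\'an-good for all $r$ from some point on.  We write
$r_0(H)$ for the least such starting point and call it the
\emph{Tur\'an-goodness threshold} of $H$.  Morrison, Nir, Norin,
Rz\k{a}\.zewski and Wesolek \cite{MNNRW} proved the conjecture in the form
\[
  r_0(H)\;\le\;300\,v(H)^9,
\]
which is the best general bound that we know of.  They left the true order
of the threshold open and suggested that a bound quadratic in $v(H)$
should hold.  For the narrower problem of optimizing the part proportions
of a large complete $r$-partite graph, Fadnavis \cite{Fadnavis} showed that
equal proportions are best once $r$ exceeds a constant multiple of
$\Delta(H)^{3/2}$.

We show that the threshold is at most linear in the maximum degree, and
that $n$ need not be large.

\begin{theorem}[main bound]\label{thm:main}
Let $H$ be a graph with at least one edge, and let $r\ge500\,\Delta(H)$
and $n\ge v(H)$.  Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies
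\[
  \cN(H,G)\;\le\;\cN(H,T_r(n)),
\]
with equality only if $G\cong T_r(n)$.  In particular,
$r_0(H)\le500\,\Delta(H)$.
\end{theorem}

The star with $\Delta\ge4$ edges has threshold greater than $\Delta/2$
(Proposition~\ref{prop:star}).  Hence the largest threshold is
$\Theta(\Delta)$ among graphs of maximum degree $\Delta$, and $\Theta(h)$
among graphs on $h$ vertices.  We have not optimized the constant $500$,
and its best value remains open.  Since $H$ may have as many vertices as
$G$, the theorem also covers perfect matchings, Hamilton cycles and
spanning trees of bounded degree.  For example, if $r\ge1000$, then for all
$3\le\ell\le n$ the graph $T_r(n)$ has more cycles of length $\ell$ than
any other $K_{r+1}$-free graph on $n$ vertices.

Our proof resembles in outline the plan by which Jeong, Park, Im, Lee and Yang
\cite{JPILY} bounded the Tur\'an density of the tetrahedron.  They pair a
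certificate with the degree-stationarity that comes from Razborov's
differential method \cite{Razborov}, and they make their optimization
problem tractable by enforcing only a gradually enlarged subset of its
constraints.  Our proof involves no semidefinite programming.
In our setting each non-edge of $G$ is a constraint on a copy of $H$.
The full set of constraints is hard to analyze, because many of them may
meet at one vertex.  We therefore add constraints one at a time and stop
adding them at a vertex once it lies in about $4n/r$ of them.  In this
restricted problem, every constraint lowers the number of copies by nearly
the same factor, however large $H$ is.

A partition of the vertices then certifies that some complete $r$-partite
graph does at least as well as $G$.  We obtain the partition from the degree
majorization algorithm of Erd\H{o}s \cite{Erdos}, as analyzed by F\"uredi
\cite{Furedi}; F\"uredi's stability theorem is also an ingredient of
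\cite{MNNRW}.  To balance the parts, we show that a complete multipartite
graph with small parts is stationary under moving one vertex only if its
degrees differ by at most one.  This is the most delicate step, since a
move alters about $2n/r$ pairs and may gain just one edge.  Our estimates
use the vertex swaps of Sauer and Spencer \cite{SauerSpencer}, counted as in
the switching method \cite{McKay}, and a contraction argument in the spirit
of Dobrushin \cite{Dobrushin} and of recursive coupling for colorings
\cite{GMP}.

\paragraph{Organization.}
The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prelim}
and~\ref{sec:cert}.  Section~\ref{sec:prelim} introduces the restricted
problems and establishes degree-stationarity.  Section~\ref{sec:cert}
states the certificate criterion and constructs the certificate.
Section~\ref{sec:ext} applies the same criterion to forbidden graphs with a
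color-critical edge, gives a consequence for random colorings, and shows
that linear dependence on $\Delta(H)$ is necessary.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.  For a graph $G$, we denote its complement by
$\overline G$, its number of edges by $e(G)$, its minimum degree by
$\delta(G)$, and the neighborhood of a vertex $x$ by $N_G(x)$.  Parts of a
partition may be empty, and logarithms are natural.

Adding isolated vertices to $H$ until it has $n$ vertices multiplies
$\cN(H,G)$ by a positive factor that is the same for all $n$-vertex graphs
$G$.  Until the end of Section~\ref{sec:criterion} we assume that
\begin{equation}\label{eq:standing}
  v(H)=n,\qquad \Delta:=\Delta(H)\ge1,\qquad n>r\ge500\Delta,
\end{equation}
and we set
\[
  D=\frac{n}{100\Delta},\qquad \kappa=\frac1{0.96\,n},\qquad
  \tau=\frac{2e(H)}{n^2}.
\]
Then $D\ge5n/r>5$ and $0<\tau\le\Delta/n<1/500$.

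\subsection{Packings and restricted problems}

For a graph $W$ on $[n]$, let $Z(W)$ be the number of bijections
$\phi\colon V(H)\to[n]$ that map no edge of $H$ onto an edge of $W$.
We call these bijections \emph{packings with $W$}, and we write $\phi(H)$
for the image graph.  For a graph $G$ on $[n]$,
\begin{equation}\label{eq:ZN}
  Z(\overline G)=|\operatorname{Aut}(H)|\cdot\cN(H,G).
\end{equation}
Each edge of $W$ is a constraint, so $Z(\overline G)\le Z(W)$ whenever
$W\subseteq\overline G$.  Call $W$ \emph{sparse} if $\Delta(W)\le D$.

We will also need to fix the images of some vertices and to ignore some
edges of $H$.  A \emph{system} is a triple $(J,W,\psi)$, where $J$ is a
spanning subgraph of $H$, the graph $W$ is sparse, and
$\psi\colon R\to[n]$ is an injection defined on a set $R\subseteq V(H)$
with $|R|\le n/50$.  The vertices of $R$ are \emph{pinned}.  A
\emph{solution} is a bijection $\phi\colon V(H)\to[n]$ that extends $\psi$
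and maps no edge of $J$ onto an edge of $W$.  We require every system to
have a solution, and probabilities refer to a uniformly random solution.
We condition only on events of positive probability.  Conditioning on
$\phi(a)=x$ amounts to pinning $a$.

\begin{lemma}[switching bound]\label{lem:switch}
In every system, $\PP(\phi(a)=x)\le\kappa$ for every unpinned vertex $a$
and every $x\in[n]$.
\end{lemma}
\begin{proof}
Let $\phi$ be a solution with $\phi(a)=x$, and let $c$ be an unpinned
vertex, possibly $a$ itself.  Exchanging the images of $a$ and $c$ gives a
solution $\phi'$ unless $\phi(c)\in N_W(\phi(b))$ for some $b\in N_J(a)$,
or $c\in N_J(b)$ for some $b$ with $\phi(b)\in N_W(x)$.  Each exception
excludes at most $D\Delta$ vertices $c$.  Thus, at least
$n-n/50-2D\Delta=1/\kappa$ choices remain.  The pair $(\phi,c)$ can be
recovered from $\phi'$, because $\phi'(c)=x$.
\end{proof}

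Since $n/50>10$, we may apply the lemma several times in succession.  In
particular, a random packing with a sparse graph sends $j\le3$ given
vertices to given images with probability at most $\kappa^j$.

\subsection{The edge differential}

The next lemma shows that all constraints of a restricted problem have
nearly the same multiplier $\tau$.

\begin{lemma}[edge differential]\label{lem:edge}
Let $W$ be sparse.  Then $Z(W)>0$.  Moreover, for every edge $xy$ of
$\overline W$, a uniformly random packing $\phi$ with $W$ satisfies
\begin{equation}\label{eq:edgeprob}
  0.94\,\tau\;\le\;\PP\bigl(xy\in E(\phi(H))\bigr)\;\le\;1.09\,\tau,
\end{equation}
and consequently
\begin{equation}\label{eq:edgelog}
  0.9\,\tau\;\le\;\log Z(W)-\log Z(W+xy)\;\le\;1.1\,\tau .
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $Z(W)>0$.  The event in \eqref{eq:edgeprob} is the
disjoint union of the events $\{\phi(a)=x,\ \phi(b)=y\}$ over the $2e(H)$
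ordered pairs $(a,b)$ with $ab\in E(H)$.  Each has probability at most
$\kappa^2\le1.09/n^2$, which gives the upper bound.

For the lower bound, fix such a pair $(a,b)$.  Given a packing $\phi$, put
$a'=\phi^{-1}(x)$ and $b'=\phi^{-1}(y)$.  Consider the following events.
\begin{enumerate}[label=(\roman*)]
\item One of $a',b'$ lies in $N_H(a)\cup N_H(b)$, or $a'b'\in E(H)$.
\item A neighbor of $a$ is mapped into $N_W(x)$, or a neighbor of $b$ is
mapped into $N_W(y)$.
\item Event (i) does not occur, and a neighbor of $a'$ is mapped into
$N_W(\phi(a))$ or a neighbor of $b'$ is mapped into $N_W(\phi(b))$.
\end{enumerate}
By Lemma~\ref{lem:switch}, event (i) has probability at most
$4\Delta\kappa+\Delta\kappa$, where for the last term we condition on $a'$.
Event (ii) has probability at most $2D\Delta\kappa$.  So does event (iii),
as we see by conditioning on $a'$ and $\phi(a)$, or on $b'$ and $\phi(b)$.
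Since $D>5$, the total is at most $5D\Delta\kappa<0.06$.

If none of these events occurs, then $a,b,a',b'$ are distinct and $ab$ is
the only edge of $H$ among them.  Exchanging the images of $a$ and $a'$,
and those of $b$ and $b'$, then gives a packing that sends $(a,b)$ to
$(x,y)$.  Each such packing arises at most $n^2$ times, since together with
$(a',b')$ it determines $\phi$.  Hence
$\PP(\phi(a)=x,\ \phi(b)=y)\ge0.94/n^2$, proving \eqref{eq:edgeprob}.

If $p$ is the probability in \eqref{eq:edgeprob}, then
$Z(W+xy)=(1-p)Z(W)$ and $p<0.003$.  Now \eqref{eq:edgelog} follows from
$p\le-\log(1-p)\le p/(1-p)$.  In particular $Z(W+xy)>0$, so induction on
the number of edges shows that $Z$ is positive on all sparse graphs.
\end{proof}

\subsection{The influence of one pin}\label{sec:influence}

Fix $w\in[n]$ and $U\subseteq[n]$.  Let $\cE$ be the event that $w$ has no
neighbor in $U$ in the graph $\phi(H)$.  This event is always defined using
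all of $H$, even in a system that ignores some edges.  Call a system
$(J,W,\psi)$ \emph{free} if $w$ is isolated in $W$ and is not in the image
of $\psi$.  For an integer $0\le j\le n/50$, let
\[
  I_j\;=\;\max\,\bigl|\PP(\cE\mid\phi(a)=x)-\PP(\cE)\bigr|,
\]
where the maximum is over all free systems with at most $j$ pinned
vertices, all unpinned vertices $a$, and all $x\ne w$ with
$\PP(\phi(a)=x)>0$.  Clearly $I_0\le I_1\le\dots\le1$.

\begin{lemma}\label{lem:star}
Let $(J,W,\psi)$ and $(J',W,\psi)$ be free systems with at most $j$ pinned
vertices, where $J'$ is obtained from $J$ by adding edges at one pinned
vertex $u$.  Then the probabilities of $\cE$ in the two systems differ by
at most $I_j/95$.
\end{lemma}
\begin{proof}
Add the at most $\Delta$ edges one at a time.  Every intermediate triple
has a solution, and so is a free system.  Adding an edge $ub$ with $b$
pinned does not change the set of solutions.  If $b$ is unpinned, adding
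$ub$ conditions on the complement of the event
$\cQ=\{\phi(b)\in N_W(\psi(u))\}$.  By Lemma~\ref{lem:switch}, its
probability $q$ is at most $D\kappa=1/(96\Delta)$, and we may assume $q>0$.
Since $w$ is isolated in $W$, the event $\cQ$ is a disjoint union of events
$\{\phi(b)=y\}$ with $y\ne w$.  Therefore
\[
  \bigl|\PP(\cE\mid\cQ^{\mathrm c})-\PP(\cE)\bigr|
  =\frac q{1-q}\,\bigl|\PP(\cE\mid\cQ)-\PP(\cE)\bigr|
  \le\frac{I_j}{95\Delta}.\qedhere
\]
\end{proof}

\begin{lemma}[influence bound]\label{lem:influence}
We have $I_1\le6\Delta/n$.
\end{lemma}
\begin{proof}
We show that
\begin{equation}\label{eq:recursion}
  I_j\;\le\;\frac{4.3\,\Delta}{n}+\frac17\,I_{j+2}
  \qquad(j+2\le n/50).
\end{equation}
Take a free system, a vertex $a$ and an image $x$ as in the definition of
$I_j$.  The probability $\PP(\cE)$ is a weighted average of the numbers
$\PP(\cE\mid\phi(c)=x)$ over unpinned vertices $c$.  It thus suffices to
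bound $|p-p'|$, where
\[
  p=\PP(\cE\mid\phi(a)=x),\qquad p'=\PP(\cE\mid\phi(c)=x)
\]
and $c\ne a$ is unpinned.  For $y\in[n]$, define
\begin{align*}
  \alpha_y&=\PP(\phi(c)=y\mid\phi(a)=x),&
  p_y&=\PP(\cE\mid\phi(a)=x,\ \phi(c)=y),\\
  \alpha'_y&=\PP(\phi(a)=y\mid\phi(c)=x),&
  p'_y&=\PP(\cE\mid\phi(c)=x,\ \phi(a)=y),
\end{align*}
with $p_y=p$ if $\alpha_y=0$ and $p'_y=p'$ if $\alpha'_y=0$.  Put
$\gamma_y=\min(\alpha_y,\alpha'_y)$ for $y\ne w$, and $\gamma_w=0$.  Since
$\alpha_y,\alpha'_y\le\kappa$ by Lemma~\ref{lem:switch},
\[
  \Gamma:=\sum_y\gamma_y\;\ge\;2-\sum_y\max(\alpha_y,\alpha'_y)-\kappa
  \;\ge\;2-(n+1)\kappa\;\ge\;0.956 .
\]
We have $\sum_y\alpha_y(p_y-p)=0$, and $|p_y-p|\le I_{j+2}$ for $y\ne w$.
Treating the term $y=w$ separately gives
\begin{equation}\label{eq:overlap}
  \Bigl|\sum_y\gamma_y(p_y-p)\Bigr|
  =\Bigl|\sum_y(\alpha_y-\gamma_y)(p_y-p)\Bigr|
  \le(1-\Gamma)I_{j+2}+\kappa .
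\end{equation}
The same bound holds for $|\sum_y\gamma_y(p'_y-p')|$.

Next, suppose that $\gamma_y>0$.  The numbers $p_y$ and $p'_y$ are the
probabilities of $\cE$ in two free systems with at most $j+2$ pinned
vertices.  In both systems, delete from $J$ all edges at $a$ and at $c$.
By Lemma~\ref{lem:star}, each probability changes by at most
$2I_{j+2}/95$.  After the deletion, exchanging the images of $a$ and $c$ is
a bijection between the two sets of solutions.  As $x,y\ne w$, this
exchange can affect $\cE$ only when $\phi^{-1}(w)\in N_H(a)\cup N_H(c)$.
No pinned vertex is mapped to $w$, so this has probability at most
$2\Delta\kappa$.  Hence
\[
  |p_y-p'_y|\;\le\;2\Delta\kappa+\frac4{95}\,I_{j+2}.
\]
Combining this with \eqref{eq:overlap} and dividing by $\Gamma$, we obtain
\[
  |p-p'|\;\le\;2\Delta\kappa+\frac{2\kappa}{\Gamma}
   +\Bigl(\frac4{95}+\frac{2(1-\Gamma)}{\Gamma}\Bigr)I_{j+2}
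  \;\le\;\frac{4.3\,\Delta}{n}+\frac17\,I_{j+2},
\]
which proves \eqref{eq:recursion}.

Let $\ell$ be the largest integer with $2\ell+1\le n/50$.  Then $\ell\ge4$
and $n<100\ell+150\le7^\ell/4$.  Applying \eqref{eq:recursion} $\ell$ times
and using $I_{2\ell+1}\le1$ yields
\[
  I_1\;\le\;\frac76\cdot\frac{4.3\,\Delta}{n}+\frac1{4n}
  \;\le\;\frac{6\Delta}{n}.\qedhere
\]
\end{proof}

\subsection{Degree-stationarity}\label{sec:stationarity}

For disjoint sets $V_1,\dots,V_r\subseteq[n]$, let $K(V_1,\dots,V_r)$ be
the graph on $[n]$ whose edges are the pairs lying inside one of the sets.
If the sets partition $[n]$, this is the complement of a complete
$r$-partite graph.  The next proposition says that such a graph, if its
parts are small, can be improved by moving one vertex unless its degrees
differ by at most one.

\begin{proposition}\label{prop:stationary}
Let $V_1,\dots,V_r$ partition $[n]$ into parts of size at most $D$, and let
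$K=K(V_1,\dots,V_r)$.  Suppose that $|V_1|\ge|V_2|+2$, and let $K^*$ be
obtained by moving a vertex $v$ from $V_1$ to $V_2$.  Then
\[
  \log Z(K^*)-\log Z(K)\;\ge\;\frac\tau2\bigl(|V_1|-|V_2|-1\bigr)
  \;=\;\frac\tau2\bigl(e(K)-e(K^*)\bigr).
\]
\end{proposition}
\begin{proof}
Put $s_1=|V_1|-1$ and $s_2=|V_2|$.  For $s_2\le s\le s_1$, split
$(V_1\cup V_2)\setminus\{v\}$ into sets $S,S'$ with $|S|=s$.  Let $g(s)$ be
the probability that $v$ has no neighbor in $S$ in $\phi(H)$, where $\phi$
is a random packing with $K(S,S',V_3,\dots,V_r)$.  By symmetry, this depends
only on $s$.  Writing $K_0=K(V_1\setminus\{v\},V_2,\dots,V_r)$, we have
\[
  Z(K)=g(s_1)Z(K_0),\qquad Z(K^*)=g(s_2)Z(K_0).
\]
Since $\log b-\log a\ge b-a$ for $0<a\le b\le1$, it is enough to prove
\begin{equation}\label{eq:gstep}
  g(s)-g(s+1)\;\ge\;\tau/2\qquad(s_2\le s<s_1).
\end{equation}

Split $(V_1\cup V_2)\setminus\{v\}$ into $U_1$, $U_2$ and a single vertex
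$w$, with $|U_1|=s$.  Let $\phi$ be a random packing with the sparse graph
$W=K(U_1,U_2,V_3,\dots,V_r)$, in which $v$ and $w$ are isolated.  Consider
the following events concerning $\phi(H)$:
\[
  \cA=\{v\text{ has a neighbor in }U_1\},\qquad
  \cB=\{vw\text{ is an edge}\},\qquad
  \cE_i=\{w\text{ has no neighbor in }U_i\}.
\]
Conditioning on $\cE_i$ gives a random packing with the sparse graph
obtained by adding $w$ to the part $U_i$.  Thus,
$1-g(s)=\PP(\cA\mid\cE_2)$ and $1-g(s+1)=\PP(\cA\cup\cB\mid\cE_1)$, so
\begin{equation}\label{eq:gdiff}
  g(s)-g(s+1)=\PP(\cB\setminus\cA\mid\cE_1)
     +\PP(\cA\mid\cE_1)-\PP(\cA\mid\cE_2).
\end{equation}
By \eqref{eq:edgeprob}, $\PP(\cB\mid\cE_1)\ge0.94\tau$.  The event
$\cA\cap\cB$ requires one of at most $2e(H)\Delta D$ placements of three
vertices, so $\PP(\cA\cap\cB\mid\cE_1)\le2e(H)\Delta D\kappa^3\le0.02\tau$.
The first term on the right of \eqref{eq:gdiff} is therefore at least
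$0.92\tau$.

If $\PP(\cA)=0$, we are done.  Otherwise, fix $i\in\{1,2\}$ and apply
Section~\ref{sec:influence} with $U=U_i$.  We claim that
\begin{equation}\label{eq:almostindep}
  \bigl|\PP(\cE_i\mid\cA)-\PP(\cE_i)\bigr|
  \;\le\;\Bigl(2+\frac1{95}\Bigr)I_1\;\le\;\frac{13\Delta}{n}.
\end{equation}
For each $u\in V(H)$, list its neighbors as $b_1,b_2,\dots$ in a fixed
order.  Then $\cA$ is the disjoint union of the events
\[
  \{\phi(u)=v,\quad \phi(b_1),\dots,\phi(b_{j-1})\notin U_1,\quad
    \phi(b_j)=x\}
\]
over all $u$, $j$ and $x\in U_1$.  We condition on one such event in three
steps.  Pinning $u$ to $v$ changes the probability of $\cE_i$ by at most
$I_1$.  Since $v$ is isolated in $W$, the solutions stay the same if we now
ignore all edges of $H$ at $u$ and join $v$ to $U_1$ in $W$.  The result is
a free system with one pinned vertex.  Restoring the edges
$ub_1,\dots,ub_{j-1}$ imposes the second condition and, by
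Lemma~\ref{lem:star}, changes the probability by at most $I_1/95$.
Finally, pinning $b_j$ to $x$ changes it by at most $I_1$.  Averaging over
these events and using Lemma~\ref{lem:influence} proves
\eqref{eq:almostindep}.

By \eqref{eq:edgeprob}, $\PP(\cA)\le1.09D\tau$ and
$\PP(\cE_i)\ge1-1.09D\tau\ge0.98$.  Bayes' rule and
\eqref{eq:almostindep} now give
\[
  \bigl|\PP(\cA\mid\cE_i)-\PP(\cA)\bigr|
  =\frac{\PP(\cA)}{\PP(\cE_i)}\bigl|\PP(\cE_i\mid\cA)-\PP(\cE_i)\bigr|
  \le\frac{1.09D\tau}{0.98}\cdot\frac{13\Delta}{n}\le0.15\tau .
\]
Hence the right-hand side of \eqref{eq:gdiff} is at least
$0.92\tau-0.3\tau$, and \eqref{eq:gstep} follows.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:cert}

We begin with a criterion that bounds $\cN(H,G)$ for an arbitrary graph $G$
in terms of edge counts alone.  We then construct a certificate for every
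$K_{r+1}$-free graph.

\subsection{Certificate criterion}\label{sec:criterion}

Let $G$ be a graph on $[n]$, and put $d=\lceil4n/r\rceil$, so that
$d<5n/r\le D$.  Starting from the empty graph $W$ on $[n]$, add edges of
$\overline G$ to $W$ one at a time, for as long as this can be done while
keeping $\Delta(W)\le d$.  Let $X$ be the set of vertices of degree $d$ in
the final graph $W$, and let $Y=[n]\setminus X$.  Every omitted constraint
meets $X$, so
\begin{equation}\label{eq:WY}
  W[Y]=\overline G[Y],\qquad \Delta(\overline G[Y])\le d-1 .
\end{equation}

A \emph{certificate} for $G$ is a partition of $Y$ into $r$ parts, each of
size at most $5n/r$.  Let $\mu$ be the number of edges of $G[Y]$ inside the
parts, let $\nu$ be the number of non-edges of $G[Y]$ between different
parts, and put $t=e(T_r(|Y|))-e(G[Y])$.  The \emph{value} of the certificate
is
\begin{equation}\label{eq:value}
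  \sigma\;=\;\frac t2+\frac{2\nu-3\mu}{5}+\frac{n|X|}{5r}.
\end{equation}
Neither the certificate nor its value depends on $H$.

\begin{proposition}\label{prop:criterion}
Under the assumptions \eqref{eq:standing}, if $G$ has a certificate of
value $\sigma$, then
\[
  \cN(H,G)\;\le\;e^{-\tau\sigma}\,\cN(H,T_r(n)).
\]
\end{proposition}
\begin{proof}
Let $V_1,\dots,V_r$ be the parts, let $K=K(V_1,\dots,V_r)$, and put
$\xi=n|X|/r$.  Both $W$ and $K$ are sparse.  At least $d|X|/2\ge2\xi$ edges
of $W$ meet $X$.  By \eqref{eq:WY}, the graph $W$ therefore has at least
$\nu+2\xi$ edges outside $K$, while $K$ has exactly $\mu$ edges outside
$W$.  Building each of $W$ and $K$ from $W\cap K$ one edge at a time and
applying \eqref{eq:edgelog}, we get
\begin{equation}\label{eq:step1}
  \log Z(W)\;\le\;\log Z(K)-0.9\tau(\nu+2\xi)+1.1\tau\mu .
\end{equation}

Insert the vertices of $X$ one at a time, each into a currently smallest
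part.  An insertion creates at most $n/r$ edges, and all parts keep size at
most $5n/r$.  By \eqref{eq:edgelog}, the resulting graph $K'\supseteq K$
satisfies
\begin{equation}\label{eq:step2}
  \log Z(K)\;\le\;\log Z(K')+1.1\tau\xi .
\end{equation}

While two part sizes differ by at least two, move a vertex from the larger
part to the smaller.  Each move decreases the number of edges and does not
increase the largest part size, so the process ends at a copy of
$\overline{T_r(n)}$.  Proposition~\ref{prop:stationary} gives
\begin{equation}\label{eq:step3}
  \log Z(K')\;\le\;\log Z\bigl(\overline{T_r(n)}\bigr)
     -\frac\tau2\Bigl(e(K')-e\bigl(\overline{T_r(n)}\bigr)\Bigr).
\end{equation}
Applying the insertion procedure to a balanced partition of $Y$ shows that
$e(\overline{T_r(n)})\le e(\overline{T_r(|Y|)})+\xi$.  Also,
$e(K)+\nu-\mu=e(\overline G[Y])=e(\overline{T_r(|Y|)})+t$.  Hence
\[
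  e(K')-e\bigl(\overline{T_r(n)}\bigr)\;\ge\;t-\nu+\mu-\xi .
\]
Adding \eqref{eq:step1}--\eqref{eq:step3}, we conclude that
\[
  \log Z(W)-\log Z\bigl(\overline{T_r(n)}\bigr)
  \;\le\;-\tau\,(0.5t+0.4\nu-0.6\mu+0.2\xi)\;=\;-\tau\sigma .
\]
The proposition follows from $Z(\overline G)\le Z(W)$ and \eqref{eq:ZN}.
\end{proof}

Note that $\cN(H,T_r(n))>0$ by Lemma~\ref{lem:edge}.  A certificate of
positive value therefore gives a strict inequality.

\subsection{The partition certificate}

The following lemma is F\"uredi's analysis \cite{Furedi} of the algorithm of
Erd\H{o}s \cite{Erdos}.  We include the proof because we also need the
sizes of the parts.

\begin{lemma}\label{lem:partition}
The vertex set of a $K_{r+1}$-free graph $G$ has a partition into $r$ parts
such that the number of non-edges between different parts is at least twice
the number of edges inside the parts.  Moreover, each nonempty part has size
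$1+\delta(\overline G[U])$ for some nonempty $U\subseteq V(G)$.
\end{lemma}
\begin{proof}
Let $U_1=V(G)$.  While $U_i\ne\varnothing$, choose a vertex $v_i$ of minimum
degree in $\overline G[U_i]$, let $V_i$ consist of $v_i$ and its neighbors in
$\overline G[U_i]$, and set $U_{i+1}=U_i\setminus V_i$.  The vertices $v_i$
form a clique in $G$, so at most $r$ parts are produced, and they have the
stated sizes.  Every $u\in V_i$ has degree at least $|V_i|-1$ in
$\overline G[U_i]$.  Thus, in $G$, the vertex $u$ has at least as many
non-neighbors in $U_{i+1}$ as neighbors in $V_i$.  Summing over $u$ counts
each non-edge between parts once and each edge inside a part twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le r$, then $T_r(n)=K_n$, and the theorem holds because every edge of
$K_n$ lies in a copy of $H$.  Otherwise, we add isolated vertices to $H$ so
that \eqref{eq:standing} holds, and we construct $W$, $X$ and $Y$ as above.
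Apply Lemma~\ref{lem:partition} to $G[Y]$.  By \eqref{eq:WY}, all parts have
size at most $d$, so we obtain a certificate with $\nu\ge2\mu$.  Tur\'an's
theorem gives $t\ge0$, with equality only if $G[Y]\cong T_r(|Y|)$.  All three
terms of \eqref{eq:value} are thus nonnegative, and
Proposition~\ref{prop:criterion} proves the inequality.  Equality forces
$X=\varnothing$ and $t=0$, that is, $G\cong T_r(n)$.
\end{proof}

\section{Extensions and sharpness}\label{sec:ext}

Proposition~\ref{prop:criterion} does not assume that $G$ is
$K_{r+1}$-free, so it applies to other forbidden graphs as well.  We give
one such application and then return to complete multipartite graphs.

\subsection{Forbidden graphs with a color-critical edge}

An edge of $F$ is \emph{color-critical} if deleting it lowers the chromatic
number.  Gerbner and Hama Karim \cite{GerbnerKarim} extended the theorem of
\cite{MNNRW} to such forbidden graphs, for fixed $H$ and large $n$.  In the
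following theorem, $n_0$ does not depend on $H$.

\begin{theorem}\label{thm:critical}
Let $F$ have chromatic number $r+1$ and a color-critical edge.  There is
$n_0=n_0(F)$ such that, for every $n\ge n_0$ and every graph $H$ with
$v(H)\le n$ and $1\le\Delta(H)\le r/500$, the graph $T_r(n)$ is the unique
$F$-free graph on $n$ vertices with $\ex(n,H,F)$ copies of $H$.
\end{theorem}

We use three known facts about an $F$-free graph $G$ on $n$ vertices, where
$F$ is as in the theorem, $r\ge2$, and $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:efr} $G$ can be made $K_{r+1}$-free by deleting $o(n^2)$
edges (Erd\H{o}s, Frankl and R\"odl \cite{EFR}).
\item\label{it:sim} For large $n$, $e(G)\le e(T_r(n))$, with equality only
if $G\cong T_r(n)$ (Simonovits \cite{Simonovits}).
\item\label{it:rs} If $e(G)\ge e(T_r(n))-t$ with $0\le t=o(n^2)$, then $G$
can be made $r$-partite by deleting $O(t^{3/2}/n)$ edges (Roberts and Scott
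\cite{RobertsScott}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose that, for arbitrarily large $n$, there are a graph $H$ as in the
theorem and an $F$-free graph $G\not\cong T_r(n)$ on $[n]$ with
$\cN(H,G)\ge\cN(H,T_r(n))$.  Asymptotic notation refers to this sequence.
We may assume \eqref{eq:standing}.  Construct $W$, $X$ and $Y$ as in
Section~\ref{sec:criterion}.  By Proposition~\ref{prop:criterion}, every
certificate for $G$ has value $\sigma\le0$.

By \ref{it:efr}, $G$ has a $K_{r+1}$-free spanning subgraph $G'$ with
$e(G)-e(G')=o(n^2)$.  Apply Lemma~\ref{lem:partition} to $G'[Y]$.  For every
nonempty $U\subseteq Y$, \eqref{eq:WY} gives
\[
  1+\delta(\overline{G'}[U])
  \;\le\;\min\Bigl(|U|,\ d+\frac{2(e(G)-e(G'))}{|U|}\Bigr)\;\le\;d+o(n).
\]
For large $n$, the partition is therefore a certificate for $G$.  It
satisfies $\nu\ge2\mu-o(n^2)$, and Tur\'an's theorem for $G'[Y]$ gives
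$t\ge-o(n^2)$.  Since $\sigma\le0$, it follows from \eqref{eq:value} that
$|X|=o(n)$ and $t=o(n^2)$.

Now apply \ref{it:sim} and \ref{it:rs} to $G[Y]$.  For large $n$, we have
$t\ge0$, and there is a new partition of $Y$ into $r$ parts with
$\mu\le t/2$.  The number of pairs inside its parts exceeds that of a
balanced partition by $t-\nu+\mu\le3t/2=o(n^2)$, so every part has size
$n/r+o(n)$.  This partition is again a certificate, and its value is at
least $t/5+n|X|/(5r)$.  Hence $t=0$ and $X=\varnothing$.  By \ref{it:sim},
$G\cong T_r(n)$, a contradiction.
\end{proof}

\subsection{Random colorings}

For a probability vector $\mathbf x=(x_1,\dots,x_r)$, let $P_H(\mathbf x)$
be the probability that $H$ is properly colored when its vertices receive
independent colors with distribution $\mathbf x$.  Theorem~\ref{thm:main}
lowers the exponent $3/2$ in the result of Fadnavis \cite{Fadnavis} to $1$.

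\begin{corollary}\label{cor:colorings}
If $r\ge500\,\Delta(H)$, then $P_H(\mathbf x)\le P_H(1/r,\dots,1/r)$ for
every probability vector $\mathbf x$ of length $r$.
\end{corollary}
\begin{proof}
We may assume that $H$ has an edge.  A complete $r$-partite graph on $n$
vertices with parts of sizes $x_in+O(1)$ is $K_{r+1}$-free and contains
$(P_H(\mathbf x)+o(1))\,n^{v(H)}/|\operatorname{Aut}(H)|$ copies of $H$.
Apply Theorem~\ref{thm:main} and let $n\to\infty$.
\end{proof}

\subsection{A linear lower bound}

It is well known that stars can favor unequal parts (see, for example,
\cite{GPS,Fadnavis}).  The following calculation shows that the order of the
bound in Theorem~\ref{thm:main} and Corollary~\ref{cor:colorings} cannot be
improved.

\begin{proposition}\label{prop:star}
If $2\le r\le\Delta/2$, then $K_{1,\Delta}$ is not $K_{r+1}$-Tur\'an-good.
Thus, $r_0(K_{1,\Delta})>\Delta/2$ for every $\Delta\ge4$.
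\end{proposition}
\begin{proof}
For $H=K_{1,\Delta}$, we have $P_H(\mathbf x)=\sum_if(x_i)$ with
$f(x)=x(1-x)^\Delta$.  The second derivative
\[
  f''(x)=\Delta(1-x)^{\Delta-2}\bigl((\Delta+1)x-2\bigr)
\]
is positive at $x=1/r$.  Replacing two coordinates of the uniform vector by
$1/r+\varepsilon$ and $1/r-\varepsilon$, for a small $\varepsilon>0$,
therefore increases $P_H$.  For all large $n$, the corresponding complete
$r$-partite graph contains more copies of $H$ than $T_r(n)$.
\end{proof}

\end{document}
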